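\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Poisson Thickening and Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurel-Gurevich and Peled proved that a Poisson process on $\R^d$ cannot be completed to a Poisson process of higher intensity by a deterministic, translation-equivariant rule. We show that in hyperbolic space such a \emph{thickening} exists, and can be made to commute with all isometries. More generally, let $G$ be any closed group of isometries of a complete connected Riemannian manifold. A $G$-equivariant thickening fails to exist precisely when $G$ is amenable, unimodular and of finite covolume.

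We also determine, for every countable nonamenable group, which pairs of Bernoulli shifts on a finite ordered alphabet admit a monotone factor map. This settles a question of Soo and Wilkens.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Main theorems}
Let a locally compact second countable group $G$ act continuously and properly on a locally compact second countable Hausdorff space $S$, preserving a nonzero atomless Radon measure $\mu$. Write $\M$ for the standard Borel space of locally finite subsets of $S$. A Poisson process of intensity $\lam$ means one with mean measure $\lam\mu$. Following Gurel-Gurevich and Peled \cite{GP}, a Borel map $f:\M\to\M$ is a \emph{thickening} from $\lam$ to $\lam'>\lam$ if, for $X$ Poisson of intensity $\lam$, the set $X\cup f(X)$ is Poisson of intensity $\lam'$. It is \emph{equivariant} if it commutes with every element of $G$.

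Denote left Haar measure by $dg$ or $|\cdot|$. A proper action has a \emph{cutoff function} \cite[VII, \S2.4]{Bou}: a continuous $\beta:S\to[0,\infty)$ such that
\[
\int_G\beta(g^{-1}x)\,dg=1\qquad\text{for all }x\in S,
\]
and whose support meets $GC$ in a compact set whenever $C$ is compact. For unimodular $G$, the \emph{covolume} $\int\beta\,d\mu$ does not depend on $\beta$. It is finite for cocompact actions, and for discrete $G$ acting freely it is the measure of a fundamental domain.

\begin{theorem}\label{no}
If $G$ is amenable, unimodular and of finite covolume, there is no equivariant thickening for any $\lam'>\lam>0$. In fact, let $X$ be any invariant point process and $f$ any equivariant Borel map. If $X\cup f(X)$ can be coupled to lie inside a Poisson process of finite intensity, then $f(X)\subset X$ a.s.
\end{theorem}

Our main result is that this is the only obstruction, under the following freeness assumption.
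\begin{itemize}
\item[(F)] For some $n\ge1$, and $\mu^n$-almost every $(x_1,\dots,x_n)$, only the identity of $G$ fixes all of $x_1,\dots,x_n$.
\end{itemize}

\begin{theorem}\label{yes}
Assume \textup{(F)}. If $G$ is nonamenable, or nonunimodular, or of infinite covolume, then there is an equivariant thickening for every $\lam'>\lam>0$.
\end{theorem}

Condition (F) holds for a nondiscrete group acting on itself, and for all the manifolds considered below. It cannot simply be dropped. For a countable nonamenable group $\Gamma$, let $(\R/\Z)^\Gamma\rtimes\Gamma$ act on $\Gamma\times\R/\Z$. An equivariant map must leave each empty circle empty, so it is not a thickening.

Next we consider the discrete problem. Let $\Gamma$ be a countable group and $\kappa,\kappa'$ probability measures on a finite set $I\subset\R$. A \emph{monotone factor} is a Borel map $F:I^\Gamma\to I^\Gamma$ which commutes with $\Gamma$, sends $\kappa^\Gamma$ to $(\kappa')^\Gamma$, and does not decrease any coordinate. A \emph{monotone coupling} is a random pair $x\le y$ with $x\sim\kappa$ and $y\sim\kappa'$.

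\begin{theorem}\label{discrete}
Let $\Gamma$ be nonamenable. A monotone factor exists if and only if there is a monotone coupling in which either $x$ is not a function of $y$, or $y$ is a function of $x$. In particular, i.i.d.\ bits on $\Gamma$ can be equivariantly thickened from density $p$ to density $p'$ for all $0<p<p'<1$.
\end{theorem}

The thickening problem was posed by Holroyd, Lyons and Soo \cite{HLS}, who proved, extending work of Ball \cite{B1}, that a Poisson process on $\R^d$ can be equivariantly \emph{thinned}. The case of Theorems~\ref{no} and~\ref{yes} in which $G$ is a group of translations of $\R^d$ is \cite[Theorems 1.1, 1.2 and 1.4]{GP}. As far as we know, no equivariant Poisson thickening was previously known for any cocompact action.

For bits on $\Z$, a monotone factor exists exactly when the entropy does not increase, by results of Ball \cite{B2} and Soo \cite{Soo}; see \cite{QS} for larger alphabets. Bowen \cite{Bow} proved that all Bernoulli shifts over a nonamenable group factor onto each other, with no monotonicity requirement. The closest result to ours is that of Soo and Wilkens \cite{SW}, who proved Theorem~\ref{discrete} for bits on free groups. They asked \cite[Question 1]{SW} whether, on a free group, a monotone coupling and a nontrivial $\kappa$ suffice for every finite alphabet. (They use the reverse order.) Theorem~\ref{discrete} gives the exact condition, and shows that the answer is no for $\kappa$ uniform on $\{1,3\}$ and $\kappa'$ uniform on $\{1,2,3,4\}$.

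\subsection{Riemannian manifolds}
Let $S$ be a complete connected Riemannian manifold of dimension $d\ge1$, with its volume measure. Every closed group of isometries acts properly, and (F) holds with $n=d+1$. Indeed, for almost every $(x_0,\dots,x_d)$ the minimizing geodesics from $x_0$ to $x_1,\dots,x_d$ are unique, and their initial vectors form a basis. An isometry fixing these points has trivial differential at $x_0$, so it is the identity.

\begin{corollary}
Let $G$ be a closed group of isometries of such a manifold, and let $\lam'>\lam>0$.
\begin{enumerate}
\item An equivariant thickening fails to exist if and only if $G$ is amenable, unimodular and of finite covolume.
\item If $G$ is cocompact, an equivariant thickening exists if and only if the bottom of the spectrum of the Laplacian is positive.
\end{enumerate}
\end{corollary}

The second part follows from the first, because in the cocompact case the bottom of the spectrum is zero exactly when $G$ is amenable and unimodular \cite{SCW}. Thus the hyperbolic spaces $\mathbb H^d$, $d\ge2$, and all other symmetric spaces of noncompact type have thickenings which commute with every isometry. The geometry Sol has none, despite its exponential growth.

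\subsection{Methods and conventions}
The proof of Theorem~\ref{no} is a streamlined form of the argument in \cite{GP}. For Theorem~\ref{yes} we borrow several ideas. From \cite{GP} comes the extraction of bits of $X$ which are independent of the thickened process. Markers that do not disturb the law of the process, and couplings designed to free some randomness, appear in \cite{B1,HLS,SW}. Multiplying bits by taking sums along a tree goes back to Ornstein and Weiss \cite{OW}; see also \cite{B3,SW}. Our spectral estimate on cycles is in the spirit of \cite{BS}, and other constructions of equivariant forests on nonamenable groups are in \cite{GL,Kun,Thom}.

The main new difficulty is circularity. In \cite{SW} the output does not depend on the extracted bits, so they can be spent freely. Here the output contains the point which carries the bit, and the bit is hidden only with the help of other bits. In \cite{GP} this is resolved by ordering the blocks, which destroys equivariance. We resolve it with an equivariant forest in which every degree is infinite.

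A \emph{seed} is a sequence of independent fair bits. A seed can be split into countably many independent seeds, and can be used to sample from any Borel probability kernel. All our constructions are Borel and commute with the group. On the invariant null set where a construction fails, the input is left unchanged.

\section{Non-existence of equivariant thickenings}

\begin{proof}[Proof of Theorem~\ref{no}]
Let $Y\supset X\cup f(X)$ be Poisson of intensity $\lam'$, and put $Z=f(X)\setminus X$. Suppose that $\delta:=\P(Z\cap C_0\neq\emptyset)>0$ for some compact $C_0$. Then $\mu(C_0)>0$. Let $v$ be the covolume, and set
\[
Q_0=\{h: hC_0\cap C_0\ne\emptyset\},\qquad c=4v|Q_0|.
\]
The hypotheses on $G$ are used only in the next claim. What matters is that $c$ does not depend on $C$.

\begin{claim}\label{window}
For every compact $C\supset C_0$ there are $N\ge1$, elements $g_1,\dots,g_N$ of $G$, and a Borel set $\Lambda\supset\bigcup_i g_iC$, such that the sets $g_iC_0$ are disjoint and $\mu(\Lambda)\le cN$.
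\end{claim}
\begin{proof}
Let $b=\max_{GC}\beta$ and $K=\{h:\beta(h^{-1}x)>0\text{ for some }x\in C\}$, a relatively compact set. Since $G$ is amenable and unimodular, it has right F{\o}lner sets. Hence there is a compact $F$ of positive measure with
\[
\int_F|K\setminus g^{-1}F|\,dg=\int_K|F\setminus Fh^{-1}|\,dh\le\frac{|F|}{4b}.
\]
So $F'=\{g\in F:|K\setminus g^{-1}F|\le 1/(2b)\}$ has measure at least $|F|/2$. Define
\[
\Lambda=\Big\{x:\int_F\beta(h^{-1}x)\,dh\ge\tfrac12\Big\}.
\]
Then $\mu(\Lambda)\le2v|F|$. For $g\in F'$ and $x\in C$,
\[
\int_F\beta(h^{-1}gx)\,dh=\int_{g^{-1}F}\beta(h^{-1}x)\,dh\ge1-b\,|K\setminus g^{-1}F|\ge\tfrac12,
\]
so $gC\subset\Lambda$. Take a maximal family $g_1,\dots,g_N\in F'$ with the sets $g_iC_0$ disjoint; it is finite because $\mu(\Lambda)<\infty$. Maximality gives $F'\subset\bigcup_i g_iQ_0$, whence $|F|\le2N|Q_0|$.
\end{proof}

Fix $0<\eps<1/\lam'$ and partition $C_0$ into finitely many pieces of measure at most $\eps$. The first piece hit by $Z$, if there is one, is a function of $X$ with finitely many values. It can therefore be approximated by a function of $X\cap C$, for a large compact $C\supset C_0$. This gives a piece $R(X\cap C)$ which is hit by $Z$ with probability at least $\delta/2$.

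Apply Claim~\ref{window} to this $C$, and let $R_i=g_iR(g_i^{-1}X\cap C)$. These are disjoint subsets of $\Lambda$, each of measure at most $\eps$, and they are determined by $X\cap\Lambda$. By invariance, each is hit by $Z$ with probability at least $\delta/2$. Let $\cE$ be the set of pairs $(\omega,\zeta)$ of finite subsets of $\Lambda$ such that $\zeta$ hits at least $\delta N/4$ of the sets $R_i(\omega)$. Then
\[
\P\big((X\cap\Lambda,(Y\setminus X)\cap\Lambda)\in\cE\big)\ge\delta/4 .
\]

For an upper bound we sum over all possible values of $X\cap\Lambda$ inside $Y\cap\Lambda$. Let $X',Z'$ be independent Poisson processes of intensity $\lam'$ on $\Lambda$. Expanding both sides according to the numbers of points shows that
\[
\E\sum_{\omega\subset Y\cap\Lambda}\one_\cE\big(\omega,(Y\cap\Lambda)\setminus\omega\big)=e^{\lam'\mu(\Lambda)}\,\P\big((X',Z')\in\cE\big).
\]
Given $X'$, the process $Z'$ hits the sets $R_i(X')$ independently, each with probability at most $\lam'\eps$. Consequently
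\[
\delta/4\le\big(2e^{\lam'c}(\lam'\eps)^{\delta/4}\big)^N .
\]
As $N\ge1$ and $c,\delta$ do not depend on $\eps$, this is false for small $\eps$.
\end{proof}

\section{Existence for nonamenable or nonunimodular groups}\label{main}

Fix $\lam'>\lam>0$. With an independent source of randomness we could simply add to $X$ a Poisson process of intensity $\lam'-\lam$. We first modify this procedure inside a cell, so that one bit of the input is hidden from the output.

Choose $\alpha>0$ so large that
\begin{equation}\label{alpha}
1-2e^{-(\lam'-\lam)\alpha/2}\ge\frac{\lam\alpha}{1+\lam\alpha}.
\end{equation}
Let $H$ be the union of disjoint sets $H_0,H_1$, each of measure $\alpha/2$. Let $\xi$ be a Poisson process of intensity $\lam$ on $H$, conditioned to have at most one point. Let $\eta$ be the law of the union of $\xi$ with an independent Poisson process of intensity $\lam'-\lam$ on $H$.

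\begin{lemma}\label{extract}
There is a coupling $\xi\subset\upsilon$ with $\upsilon\sim\eta$ such that, conditionally on $\xi\ne\emptyset$, the index $B\in\{0,1\}$ of the half containing $\xi$ is a fair bit independent of $\upsilon$.
\end{lemma}
\begin{proof}
Sample $\upsilon\sim\eta$. The left side of \eqref{alpha} is a lower bound for the probability that $\upsilon$ meets both halves, and the right side equals $\P(\xi\neq\emptyset)$. Intersecting with an independent coin toss, we obtain an event $E$ of probability $\P(\xi\ne\emptyset)$ on which $\upsilon$ meets both halves. Off $E$ set $\xi=\emptyset$. On $E$ choose an independent fair bit $B$, and let $\xi$ consist of a uniformly chosen point of $\upsilon\cap H_B$. Given the numbers of points in the two halves, the points of $\upsilon$ are independent and uniform in their halves. Hence the chosen point is uniform in $H$, and $\xi$ has the required law.
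\end{proof}

Running this coupling consumes a whole seed and returns only one bit. The next lemma shows that on a suitable forest the cells can nevertheless supply one another.

\begin{lemma}\label{seeds}
Consider a forest on a countable set $W$, in which each vertex $v$ has infinitely many neighbors, listed as $w_1(v),w_2(v),\dots$. Let $(X_v)_{v\in W}$ be independent random variables, and let $B_v$ be a fair bit which is a function of $X_v$. Suppose that, for a seed $U$ independent of $X_v$, the variable $\phi_v(X_v,U)$ has law $\nu_v$ and is independent of $B_v$. Put
\[
U_v=\big(B_{w_{2k-1}(v)}\oplus B_{w_{2k}(v)}\big)_{k\ge1}.
\]
Then the variables $Y_v=\phi_v(X_v,U_v)$ are independent, with laws $\nu_v$.
\end{lemma}
\begin{proof}
Let $F\subset W$ be finite and nonempty. By induction, it suffices to find $v\in F$ such that $Y_v$ has law $\nu_v$ and is independent of $(Y_u)_{u\in F\setminus\{v\}}$.

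Fix $o\in F$, and let $v$ be an element of $F$ which is farthest from $o$ among those in the same tree. Every neighbor of $v$, except possibly the one in the direction of $o$, is outside $F$ and is adjacent to no other element of $F$. Choose one such neighbor from each pair $\{w_{2k-1}(v),w_{2k}(v)\}$, and let $J$ be the set of chosen neighbors. Define
\[
\cG=\sigma\big((B_w)_{w\notin J},\ (X_u)_{u\in F\setminus\{v\}}\big).
\]
The variables $Y_u$, $u\in F\setminus\{v\}$, are $\cG$-measurable. The bits $(B_w)_{w\in J}$ are independent of $(\cG,X_v)$, and each digit of $U_v$ involves its own bit from this family. So $U_v$ is a seed independent of $(\cG,X_v)$. Finally, the law of $X_v$ given $\cG$ is its law given $B_v$. The hypothesis on $\phi_v$ now shows that the law of $Y_v$ given $\cG$ is $\nu_v$.
\end{proof}

It remains to find the cells and the forest as equivariant functions of $X$, without looking at the bits. We use small clusters of points as coordinate frames. Call a finite set $\sigma\subset S$ \emph{free} if $g\sigma=\sigma$ only for $g=1$.

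\begin{claim}\label{frames}
Under \textup{(F)}, almost every $m$-point set is free when $m\ge n+2$. There is a Borel map $\theta$ from free sets to $G$ with $\theta(g\sigma)=g\theta(\sigma)$.
\end{claim}
\begin{proof}
For almost every $(x_1,\dots,x_m)$, the points are distinct and any $n$ of them have trivial common stabilizer. Suppose that $g\ne1$ permutes them, say $gx_j=x_{s(j)}$. Then $s(i)\ne i$ for some $i$. Choose $n$ indices $j\notin\{i,s^{-1}(i)\}$. The corresponding pairs $(x_j,x_{s(j)})$ determine $g$ and do not involve $x_i$. Thus, for fixed $s$ and $i$, the point $x_i=g^{-1}x_{s(i)}$ is determined by the other points. This is a null event, as $\mu$ is atomless.

By properness the orbits of $G$ on $m$-point sets are closed, so they have a Borel transversal \cite[Theorem 12.16]{K1}. Let $\theta(\sigma)$ be the unique element taking the representative of $G\sigma$ to $\sigma$.
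\end{proof}

For the rest of this section $G$ is noncompact, which implies $\mu(S)=\infty$. Put $m=n+2\ge3$ and make the following choices, in order.
\begin{itemize}
\item A compact $C\subset S$ such that the invariant family $\cT$ of free $m$-point sets $\sigma$ with $\sigma\subset\theta(\sigma)C$ has positive measure.
\item Disjoint relatively compact Borel sets $A_0,H_0,H_1$, with $\mu(A_0)>0$ and $\mu(H_0)=\mu(H_1)=\alpha/2$. Writing $H=H_0\cup H_1$ and $A=A_0\cup H$, we require that no translate of $C$ meets both $C$ and $A$. This is possible because the translates of $C$ that meet $C$ lie in a compact set.
\item A compact $L$ containing $C$, $A$ and every translate of $C$ that meets $A$.
\item A relatively compact open neighborhood $O$ of $1\in G$, and a compact symmetric $Q\subset G$ containing $OO^{-1}$ and $\{h:hL\cap L\ne\emptyset\}$.
\end{itemize}

A finite subset of $A$ is \emph{admissible} if it has exactly one point in $A_0$ and at most one point in $H$. A \emph{candidate} of $\omega\in\M$ is a set $\sigma\in\cT$ contained in $\omega$, and its \emph{location} is $\theta(\sigma)$. We call $g\in G$ a \emph{marker} of $\omega$ if
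\begin{enumerate}[(i)]
\item exactly one candidate $\sigma$ has its location in $gQ$, and $\theta(\sigma)=g$;
\item $\omega\cap g(L\setminus A)=\sigma$;
\item $g^{-1}\omega\cap A$ is admissible.
\end{enumerate}
The marker is \emph{active} if $\omega\cap gH\ne\emptyset$. Let $\Pi$ be the set of markers of $X$, and $W\subset\Pi$ the set of active ones. By (i), the sets $gL$, $g\in\Pi$, are disjoint, and so are the sets $gO$. In particular $\Pi$ is locally finite.

\begin{claim}\label{stable}
Let $g$ be a marker of $\omega$. Replacing $g^{-1}\omega\cap A$ by another admissible set changes neither the candidates nor the markers.
\end{claim}
\begin{proof}
In either configuration, a candidate meeting $gA$ would lie in $gL$ and miss $gC$. By (ii) it would lie in $gA$, which holds at most $2<m$ points. So no candidate meets $gA$, and the candidates and condition (i) are unaffected. If $g'\ne g$ satisfies (i), then $g\notin g'Q$, so $g'L\cap gL=\emptyset$ and (ii), (iii) at $g'$ are unaffected. At $g$ they hold for both configurations.
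\end{proof}

\begin{claim}\label{many}
If a deterministic sequence $y_r\in G$ leaves every compact set, then a.s.\ $y_r\in WO$ for infinitely many $r$. In particular $W$ is a.s.\ infinite.
\end{claim}
\begin{proof}
Fix $\sigma\in\cT$ and let $g=\theta(\sigma)$. With positive probability, $X\cap g(QC\cup L)$ consists of one point in $gA_0$ and one in $gH$. In that case $g$ is an active marker of $X\cup\sigma$, by the argument just given. The multivariate Mecke formula \cite[Theorem 4.4]{LP} yields $\P(W\ne\emptyset)>0$. By invariance, $\P(y\in WO)$ is therefore a positive constant. The event $\{y\in WO\}$ depends only on the points of $X$ in $yO^{-1}(QC\cup L)$. Along a subsequence of $(y_r)$ these sets are disjoint, so the events are independent.
\end{proof}

\begin{claim}\label{iid}
Let $\rho$ be the law of $X\cap A$ conditioned to be admissible. Given $\Pi$ and $X\setminus\Pi A$, the configurations $g^{-1}X\cap A$, $g\in\Pi$, are independent with law $\rho$.
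\end{claim}
\begin{proof}
For every measurable $\Phi\ge0$ we have
\begin{equation}\label{mecke}
\E\sum_{g\in\Pi}\Phi(g,X\setminus gA,g^{-1}X\cap A)=\E\sum_{g\in\Pi}\int\Phi(g,X\setminus gA,\zeta)\,\rho(d\zeta).
\end{equation}
Indeed, the Mecke formula turns each side into an integral over $\sigma\in\cT$ of an expectation for $X\cup\sigma$. Fix $\sigma$ and put $g=\theta(\sigma)$. By Claim~\ref{stable}, the event that $g$ is a marker of $X\cup\sigma$ is the intersection of $\{g^{-1}X\cap A\text{ is admissible}\}$ with an event determined by $X\setminus gA$. Since $X\cap gA$ and $X\setminus gA$ are independent, the two integrands agree.

Enumerate $\Pi$ as $g_1,g_2,\dots$ by a Borel rule depending only on $\Pi$. By Claim~\ref{stable}, for $g\in\Pi$ the pair $(g,X\setminus gA)$ determines $\Pi$. We may thus include the factor $\one\{g=g_j\}$ in $\Phi$. Then \eqref{mecke} says that $g_j^{-1}X\cap A$ has law $\rho$ and is independent of $(\Pi,X\setminus g_jA)$. The latter pair determines $X\setminus\Pi A$ and the configurations at all the other markers, and the claim follows.
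\end{proof}

Fix a measure-preserving map from $A_0$, with normalized measure, to $[0,1]$. The \emph{label} of $g\in\Pi$ is the image of the unique point of $g^{-1}X\cap A_0$. Given $(\Pi,W)$, the labels are independent and uniform. We split the label of $g$ into independent uniform variables $t_{g,1},t_{g,2},\dots$. Each marker $g$ also has its own \emph{list} of $\Pi$, obtained by applying a fixed Borel enumeration rule to $g^{-1}\Pi$.

\begin{lemma}\label{forest}
If $G$ is nonamenable or nonunimodular, there is an equivariant function of $\Pi$, $W$ and the labels which is a.s.\ a forest on $W$ with all degrees infinite.
\end{lemma}
\begin{proof}
There is a probability measure $\nu$ on $G$ such that the operator
\[
P\varphi(y)=\int\varphi(yh)\,\nu(dh)
\]
on $L^2(G)$ has spectral radius less than $1$. If $G$ is nonunimodular, take a point mass at an element whose right translation has norm less than $1$. If $G$ is unimodular and nonamenable, this is Kesten's criterion \cite[Appendix G.4]{BHV}. Choose $r_0$ with $\sum_{r\ge r_0}\|P^r\|\le1/4$, and for $g,g'\in W$ put
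\[
k(g,g')=\frac1{|O|}\sum_{r\ge r_0}\langle P^r\one_{g'O},\one_{gO}\rangle,\qquad q(g,g')=k(g,g')+k(g',g).
\]
These kernels are invariant under left translation. The functions $|O|^{-1/2}\one_{gO}$, $g\in W$, are orthonormal. Hence, as an operator on $\ell^2(W)$, we have $\|q\|\le1/2$.

We claim that a.s.\ every row of $q$ has infinite sum. Let $(R_r)$ be a random walk on $G$ with step law $\nu$, independent of $X$. For compact $K,K'$ the series $\sum_r\langle P^r\one_{K'},\one_K\rangle$ converges. So for almost every $y$, the sequence $yR_r$ a.s.\ leaves every compact set. By Claim~\ref{many} and Fubini's theorem, for almost every $X$ and almost every $y$ this sequence a.s.\ visits $WO$ infinitely often. The expected number of visits is then infinite, that is, $\sum_rP^r\one_{WO}(y)=\infty$. Integrating over $y\in gO$ gives $\sum_{g'\in W}k(g,g')=\infty$.

Now join each pair of distinct $g,g'\in W$ independently with probability $q(g,g')$. This can be done with the labels: if $g'$ is the $i$th element of the list of $g$, and $g$ is the $j$th element of the list of $g'$, join them when
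\[
(t_{g,i}+t_{g',j})\bmod 1<q(g,g').
\]
By the Borel--Cantelli lemma all degrees are infinite. On the other hand, given $(\Pi,W)$, the expected number of cycles through $g$ is at most
\[
\sum_{\ell\ge3}q^\ell(g,g)\le\sum_{\ell\ge3}2^{-\ell}<\infty .
\]
So only finitely many edges at $g$ lie on cycles. Delete every edge that lies on a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{yes} for nonamenable or nonunimodular $G$]
Such a group is noncompact, so the preceding constructions apply. Let
\[
\cB=\sigma(\Pi,X\setminus\Pi H),\qquad\cM=\sigma(\cB,W),\qquad\xi_g=g^{-1}X\cap H .
\]
By Claim~\ref{iid}, given $\cB$ the $\xi_g$, $g\in\Pi$, are independent copies of $\xi$. Given $\cM$, the $\xi_g$, $g\in W$, are independent uniform points of $H$. Let $B_g$ be the index of the half containing $\xi_g$. The labels and the forest of Lemma~\ref{forest} are $\cM$-measurable.

Fix a continuous $\psi:S\to[0,\infty)$ with compact sublevel sets. Assign each $x\in S$ to the element $g\in W$ minimizing $\psi(g^{-1}x)$, breaking ties by the smallest label. The minimum is attained because the action is proper. Let $V_g$ be the part of $S\setminus\Pi H$ assigned to $g$. Assign each $h\in\Pi\setminus W$ to the same element as the point $X\cap hA_0$. These assignments are $\cM$-measurable.

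For $g\in W$ and a seed $U$, define $\phi_g(\xi_g,U)$ as the union of the following sets. They are sampled from disjoint parts of $U$, allotted according to the list of $g$.
\begin{enumerate}
\item The set $g\upsilon$, with $\upsilon$ sampled from the coupling of Lemma~\ref{extract} given $\xi=\xi_g$.
\item For each $h\in\Pi\setminus W$ assigned to $g$, the set $h\upsilon$, with $\upsilon$ sampled from that coupling given $\xi=\emptyset$.
\item The set $gZ\cap V_g$, with $Z$ a Poisson process on $S$ of intensity $\lam'-\lam$.
\end{enumerate}
For any family of seeds $(U_g)_{g\in W}$ put
\[
Y=(X\setminus\Pi H)\cup\bigcup_{g\in W}\phi_g(\xi_g,U_g).
\]
This set contains $X$.

Suppose first that the seeds are independent of each other and of $X$. Given $\cB$, the sets $g^{-1}Y\cap H$, $g\in\Pi$, are then independent with law $\eta$, and the points added outside $\Pi H$ form an independent Poisson process of intensity $\lam'-\lam$. This is also the conditional law of the union of $X$ with an independent Poisson process of intensity $\lam'-\lam$. Thus $Y$ is Poisson of intensity $\lam'$.

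Now use instead the seeds of Lemma~\ref{seeds}, formed from the bits $B_g$ and the forest, with the neighbors of $g$ ordered by its list. Given $\cM$, Lemma~\ref{extract} shows that $\phi_g(\xi_g,U)$ is independent of $B_g$ for an independent seed $U$. So Lemma~\ref{seeds} applies conditionally on $\cM$, and the law of $Y$ given $\cM$ is unchanged. With these seeds $Y$ is an equivariant function of $X$, and $f(X)=Y\setminus X$ is the required thickening.
\end{proof}

\section{Infinite covolume}

In this case we give each marker a region of infinite measure, and thicken it with no regard to symmetry.

We use the following fact \cite[Theorem 1.2 and the remark ending Section 3]{GP}: a Poisson process on $[0,\infty)$ has a thickening, together with a \emph{spare seed} which is a function of the input and is independent of the thickened process. This also follows from Section~\ref{main}. Cut the half-line into intervals of length $\alpha$, and take as cells those containing at most one point. Identify the nonempty cells with the vertices of a fixed tree with infinite degrees. Assign the empty cells and all remaining intervals to the first nonempty cell, and let its map $\phi_v$ output, in addition, an unused part of its seed.

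The same fact holds on any Borel set $V\subset S$ of infinite measure, with Borel dependence on $V$. To see this, identify $(S,\mu)$ with $[0,\infty)$ up to null sets, and map $V$ to $[0,\infty)$ by $t\mapsto\mu(V\cap[0,t])$.

\begin{proof}[Proof of Theorem~\ref{yes} for unimodular $G$ of infinite covolume]
It suffices to find, equivariantly, a nonempty locally finite set $W^*\subset G$ with distinct labels, and disjoint sets $V_g\subset S$, $g\in W^*$, of infinite measure, with the following property. Given these data and the points of $X$ outside $V=\bigcup_g V_g$, the process $X\cap V$ is Poisson of intensity $\lam$ on $V$.

Indeed, we then apply the fact above to $g^{-1}(X\cap V_g)$ on $g^{-1}V_g$ and translate back by $g$. We divide $S\setminus V$ among the elements of $W^*$ using $\psi$, as before. The spare seed of $g$ adds a Poisson process of intensity $\lam'-\lam$ to its share. Under the same conditioning, the result has the law of $X$ together with an independent Poisson process of intensity $\lam'-\lam$.

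Suppose that $G$ is compact, so that $\mu(S)=\infty$. Partition $S$ into invariant Borel sets $S_1,S_2,\dots$ with $1\le\mu(S_j)<\infty$. Let $j$ be the first index for which $S_j$ contains at least $n+2$ points of $X$. By Claim~\ref{frames}, $g=\theta(X\cap S_j)$ is a.s.\ defined. Take $W^*=\{g\}$ and $V_g=\bigcup_{i>j}S_i$.

Suppose now that $G$ is noncompact. The markers $\Pi$ and their labels depend only on the points of $X$ in the invariant set $S_0=GL$. Define
\[
\gamma(x)=\one_{S\setminus S_0}(x)\int_O\beta(u^{-1}x)\,du\ \le 1.
\]
Since $\int_{S_0}\beta\,d\mu<\infty$, we have $\int\gamma\,d\mu=\infty$. Since the sets $gO$, $g\in\Pi$, are disjoint,
\begin{equation}\label{share}
\sum_{g\in\Pi}\gamma(g^{-1}x)\le1\qquad\text{for all }x\in S.
\end{equation}
Partition $S$ into Borel sets $D_1,D_2,\dots$ of measure at most $1$. For $g\in\Pi$ let
\[
C_g=g\bigcup_j\{x\in D_j:\gamma(x)>2t_{g,j}\},\qquad V_g=C_g\setminus\bigcup_{h\in\Pi\setminus\{g\}}C_h .
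\]

Condition on $\Pi$. Then $\mu(C_g)$ is a sum of independent $[0,1]$-valued variables whose means have infinite sum, so $\mu(C_g)=\infty$ a.s. Condition also on the label of $g$. By \eqref{share}, each point of $C_g$ belongs to $V_g$ with probability at least $1/2$. So for any subset of $C_g$ of finite measure, $V_g$ covers at least a quarter of it with probability at least $1/3$. Taking larger and larger subsets, we get $\mu(V_g)=\infty$ with probability at least $1/3$.

Let $W^*=\{g\in\Pi:\mu(V_g)=\infty\}$. A proper action of a noncompact group is mixing on the Poisson process, so the invariant event $W^*\ne\emptyset$ has probability $1$. The sets $V_g$ are determined by $X\cap S_0$ and are disjoint from $S_0$, which gives the required conditional law.
\end{proof}

\section{Discrete thickenings}

\begin{proof}[Proof of Theorem~\ref{discrete}]
For necessity, let $Y=F(X)$ be a monotone factor and consider the coupling $(x,y)=(X_1,Y_1)$. Suppose that $x$ is a function of $y$. Then the pairs $(X_g,Y_g)$ are i.i.d., so the law of $Y_1$ given $X$ is its law given $X_1$. This law is a point mass, so $y$ is a function of $x$.

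For sufficiency, if $y$ is a function of $x$ we apply that function at every site. Otherwise we are given a monotone coupling in which two values $a<b$ of $x$ are compatible with the same value of $y$. Thus
\[
s:=\P(y\ge b\mid x=a)>0.
\]
We follow Section~\ref{main} with $S=G=\Gamma$, regarding the sites of value $b$ as points. Adding an independent Poisson process is replaced by sampling $y$ given $x$ independently at every site. Three ingredients have to be supplied.

\smallskip
\emph{The cell.} Let $|H_0|=|H_1|=N$. Let $\xi$ have law $\kappa^H$ conditioned to equal $a$ everywhere, except for at most one $b$. Let $\eta$ be the law of the corresponding sitewise output. All values of the output are at least $a$. It has a value at least $b$ in both halves with probability at least $1-2(1-s)^N$. For large $N$ this exceeds
\[
\P(\xi\text{ contains a }b)=\frac{2N\kappa(b)}{\kappa(a)+2N\kappa(b)}.
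\]
The proof of Lemma~\ref{extract} now applies, with the $b$ placed at a uniformly chosen site of $H_B$ where $\upsilon\ge b$. This site is uniform in $H$ because $\eta$ is exchangeable.

\smallskip
\emph{The markers.} Let $C$ be a three-element set which contains the identity and is not a subgroup. Its stabilizer acts freely on it, and so is trivial. Take $m=3$, $\cT=\{gC:g\in\Gamma\}$, $\theta(gC)=g$, $O=\{1\}$ and $|A_0|=2$. A configuration on $A$ is admissible if it has exactly one $b$ in $A_0$, at most one $b$ in $H$, and the value $a$ elsewhere. Claims~\ref{stable}--\ref{iid} hold with the same proofs, a sum over $g\in\Gamma$ replacing the Mecke formula.

\smallskip
\emph{The labels.} The set $gA_0$ now provides only a fair bit $\eps_g$ for each $g\in\Pi$. We will construct, as an equivariant function of $\Pi$ and these bits, i.i.d.\ uniform labels on $\Gamma$ which are independent of $\Pi$. Given $\Pi$, the bits $\eps_g$ are independent of the configurations in the cells $gH$, so these labels can replace the previous ones.

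The action of $\Gamma$ on the law of $\Pi$ is ergodic, being a factor of a Bernoulli shift. It is also essentially free. To see this, note that $\P(1\in\Pi,\,u\notin\Pi)>0$ for each $u\ne1$, by prescribing $X$ on a large finite set. This probability takes the same value for all but finitely many $u$, since $\Pi$ is finitely dependent. Hence for $h\ne1$ the events $\{g\in\Pi,\,hg\notin\Pi\}$, $g\in\Gamma$, have probabilities bounded below. Infinitely many of them are independent, so $h\Pi\neq\Pi$ a.s.

The full group of a free ergodic action of an infinite group contains an ergodic transformation \cite[Theorem 3.5]{K2}. By Dye's theorem on the orbit equivalence of ergodic transformations, it then contains a transformation $T$ isomorphic to the dyadic odometer. In particular $T$ has entropy zero. Define $\tau:\Gamma\to\Gamma$ by
\[
\tau(g)^{-1}\Pi=T(g^{-1}\Pi).
\]
By freeness, $\tau$ is a permutation with infinite cycles, which depends equivariantly on $\Pi$. Let $e_k=\eps_{\tau^k(1)}$ if $\tau^k(1)\in\Pi$, and $e_k=*$ otherwise. The pair $(\Pi,(e_k)_{k\in\Z})$, under $T$ and the shift, is a factor of the product of $T$ with a Bernoulli shift. It is therefore ergodic, and its entropy is $\P(1\in\Pi)\log2>0$.

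By Sinai's theorem this system has a nontrivial i.i.d.\ factor. That factor is independent of $\Pi$, because Bernoulli shifts are disjoint from systems of entropy zero (see \cite{Gl} for both facts). Apply the factor map along every cycle of $\tau$. Given $\Pi$, the resulting process is i.i.d.\ along each cycle, with a fixed marginal, and different cycles use disjoint bits. We have obtained a nontrivial i.i.d.\ process on $\Gamma$, independent of $\Pi$. By Bowen's theorem \cite[Corollary 1.3]{Bow}, every nontrivial Bernoulli shift over a nonamenable group factors onto every other. So this process factors onto i.i.d.\ uniform labels.

\smallskip
Lemma~\ref{forest} and the proof that follows it now apply. The only change is in the third part of $\phi_g$, which samples $y$ given $x$ at each site of $V_g$; the input values at these sites are $\cM$-measurable. The output is a monotone factor. Finally, for bits with $0<p<p'<1$, the value $y=1$ is compatible with both values of $x$, so the criterion is satisfied.
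\end{proof}

\begin{thebibliography}{99}
\bibitem{B1} K. Ball, \emph{Poisson thinning by monotone factors}, Electron. Comm. Probab. 10 (2005).
\bibitem{B2} K. Ball, \emph{Monotone factors of i.i.d.\ processes}, Israel J. Math. 150 (2005).
\bibitem{B3} K. Ball, \emph{Factors of independent and identically distributed processes with non-amenable group actions}, Ergodic Theory Dynam. Systems 25 (2005).
\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.
\bibitem{BS} I. Benjamini and O. Schramm, \emph{Percolation beyond $\Z^d$, many questions and a few answers}, Electron. Comm. Probab. 1 (1996).
\bibitem{Bou} N. Bourbaki, \emph{Integration II}, Chapters 7--9, Springer, 2004.
\bibitem{Bow} L. Bowen, \emph{Finitary random interlacements and the Gaboriau--Lyons problem}, Geom. Funct. Anal. 29 (2019); arXiv:1707.09573.
\bibitem{GL} D. Gaboriau and R. Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. 177 (2009).
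\bibitem{Gl} E. Glasner, \emph{Ergodic Theory via Joinings}, American Mathematical Society, 2003.
\bibitem{GP} O. Gurel-Gurevich and R. Peled, \emph{Poisson thickening}, Israel J. Math. 196 (2013); arXiv:0911.5377.
\bibitem{HLS} A. E. Holroyd, R. Lyons and T. Soo, \emph{Poisson splitting by factors}, Ann. Probab. 39 (2011).
\bibitem{K1} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{K2} A. S. Kechris, \emph{Global Aspects of Ergodic Group Actions}, American Mathematical Society, 2010.
\bibitem{Kun} G. Kun, \emph{Expanders have a spanning Lipschitz subgraph with large girth}, arXiv:1303.4982.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987).
\bibitem{QS} A. Quas and T. Soo, \emph{A monotone Sinai theorem}, Ann. Probab. 44 (2016).
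\bibitem{SCW} L. Saloff-Coste and W. Woess, \emph{Transition operators on co-compact $G$-spaces}, Rev. Mat. Iberoamericana 22 (2006).
\bibitem{Soo} T. Soo, \emph{A monotone isomorphism theorem}, Probab. Theory Related Fields 167 (2017).
\bibitem{SW} T. Soo and A. Wilkens, \emph{Equivariant thinning over a free group}, arXiv:1702.05168.
\bibitem{Thom} A. Thom, \emph{The expected degree of minimal spanning forests}, Combinatorica 36 (2016).
\end{thebibliography}

\end{document}
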